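\documentclass[twoside,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}
\newtheorem{example}[lemma]{\sc Example}
\newtheorem{notation}[lemma]{\sc Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\EL}{\mathcal{E}_\Lambda}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ww}{\mathfrak{w}}
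\newcommand{\SCom}{s\mathcal{C}om}
\newcommand{\abK}{\mathfrak{a}_{\K}}
\newcommand{\Fgr}{\mathcal{F}(\mathbf{gr})}

\title{Uniqueness and classification of prop structures on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emprin, Hunter, Livernet, Vespa and Zakharevich found a prop structure on a graded linear category spanned by partitions, and conjectured that it is determined by its values in degree one. We prove their conjecture as the first case of a theorem about all prop structures on this category. Each structure has a threshold $N\in\{1,2,\ldots,\infty\}$. If $N$ is finite then, up to isomorphism, all products with target larger than $N$ are given by one of exactly $N(N+1)/2$ explicit formulas, each of which occurs. If $N$ is infinite, every morphism of positive degree is killed by the product with a large enough object. The proof uses an action of the Lie algebra of vector fields on the line.
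\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A prop, in the sense of Mac Lane \cite{ML65}, carries two compositions, and the interchange law ties them together. One may therefore ask how far the vertical composition determines the horizontal one. This question arises in functor homology. By work of Vespa \cite{Ves18} and Kawazumi--Vespa \cite{KV23}, extensions between tensor powers of the abelianization functor on free groups form a prop under the Yoneda and external products. For exterior powers, the Yoneda product gives a category $\EL$ in which $\EL(m,n)$ has a basis $(\rho_\lambda)$ indexed by the partitions of $m$ into $n$ parts, but the external product no longer satisfies the interchange law.

Emprin, Hunter, Livernet, Vespa and Zakharevich \cite[Theorem~3.10]{EHLVZ} showed that $\EL$ is nevertheless a prop. Write $x_n=\rho_{(2,1^{n-1})}$, and let $P_{m,n}$ be the composite $x_n\ast\cdots\ast x_{m-1}$. Their product of $\rho_\lambda\in\EL(m,n)$ and $\rho_\mu\in\EL(m',n')$ is
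\[\rho_\lambda\odot\rho_\mu=(-1)^{(m-n)n'}P_{m+m',n+n'}\ .\]
They conjectured \cite[Conjecture~3.12]{EHLVZ} that no other prop structure satisfies $1_1\otimes x_n=x_{n+1}$ for all $n$. We know of no earlier proof of this conjecture, nor of earlier work on other prop structures on $\EL$.

\medskip

In this paper we consider an arbitrary prop structure $\otimes$ on $\EL$. Its \emph{threshold} is the least $N\geqslant1$ such that $1_1\otimes x_n\neq0$ for all $n\geqslant N$, or $\infty$ if there is none. Our main result, Theorem~\ref{T:main}, says that if $N$ is finite then, after rescaling the spaces of morphisms,
\[f\otimes g=(-1)^{(m-n)n'}\,\chi^N_{a,b}(f)\,\chi^N_{a,b}(g)\,P_{m+m',n+n'}\qquad\text{whenever } n,n'\geqslant1 \text{ and } n+n'>N\ .\]
Here $(a,b)$ is a unique pair of integers with $a\geqslant0$, $b\geqslant1$ and $a+b\leqslant N$, and $\chi^N_{a,b}$ is an explicit linear form. Every triple $(N,a,b)$ occurs and is an isomorphism invariant. The product $\odot$ corresponds to $(1,0,1)$. If $N=\infty$, then each $f$ of positive degree satisfies $f\otimes1_k=0$ for large $k$.

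The case $N=1$ proves the conjecture and strengthens it in two ways. Up to isomorphism, $\odot$ is the only prop structure whose underlying operad is the suspension of the commutative operad (Corollary~\ref{C:conj}), and uniqueness persists when no symmetry is assumed (Corollary~\ref{C:monoidal}). The theorem does not list the products with target at most $N$, nor the structures of infinite threshold. Example~\ref{Ex:moduli} shows that continuous parameters appear in both places.

\medskip

In Section~\ref{S:witt} we describe the composition of $\EL$ through the positive part $\ww$ of the Witt algebra. The link between surjections and formal diffeomorphisms of the line goes back to Joyal's construction of the Fa\`a di Bruno bialgebra, see \cite{GKT14}. Its representation-theoretic form is developed by Sam, Snowden and Tosteson \cite{SST}. Section~\ref{S:char} contains the main step, which is the determination of the multiplicative linear forms on $\EL$ that take the value $1$ on the $x_n$ (Theorem~\ref{T:char}). Such a form defines a thread module over $\ww$, that is, a graded module with one-dimensional components. Several types of finite-dimensional thread modules were classified by Millionschikov \cite{Mil17}, and they come in continuous families. We do not use that classification. Our modules are quotients of polynomial rings, and a study of their supports leaves only a discrete list. Section~\ref{S:props} deduces the results on props, and Section~\ref{S:ext} restates them for extension groups.

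\bigskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item The field $\K$ has characteristic zero. The degree of a homogeneous morphism $f$ is $\dg(f)$, and the identity of an object $n$ is $1_n$. Functors are linear and preserve degrees.
\item The set of partitions of $m$ into $n$ parts is $\Part(m,n)$. The partition formed by the sizes of the fibres of a surjection $f$ is $\proj(f)$. The symmetric group is $\Ss_n$.
\item For $\alpha\in\N^n$ we put $|\alpha|=\sum_i\alpha_i$. The standard basis of $\N^n$ is $\delta_1,\ldots,\delta_n$. If all $\alpha_i$ are positive, $\rho_\alpha$ means $\rho_\lambda$, where $\lambda$ is the decreasing rearrangement of $\alpha$.
\item A \emph{prop structure} on $\EL$ is a strict symmetric monoidal structure, enriched in graded vector spaces, which is addition on objects. Thus
\begin{align*}
(f\otimes g)\ast(f'\otimes g')&=(-1)^{\dg(g)\dg(f')}(f\ast f')\otimes(g\ast g')\ ,\\
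s_{n,n'}\ast(f\otimes g)&=(-1)^{\dg(f)\dg(g)}(g\otimes f)\ast s_{m,m'}\ ,
\end{align*}
for $f\in\EL(m,n)$ and $g\in\EL(m',n')$. Two structures are \emph{isomorphic} if one is the transport of the other along an automorphism of $\EL$ fixing the objects.
\item Results of \cite{EHLVZ} are numbered as in the arXiv version.
\end{enumerate}

\section{An action of vector fields on partitions}\label{S:witt}

After recalling the category $\EL$, we express its composition in terms of an enveloping algebra. This provides generators for $\EL$ and a family of relations which will be used twice.

\subsection{Recollections on the category $\EL$}

The following description is taken from \cite[Section~3.1]{EHLVZ}. The objects of $\EL$ are the natural numbers. The space $\EL(m,n)$ lies in degree $m-n$ and has basis $(\rho_\lambda)_{\lambda\in\Part(m,n)}$. If $\lambda=\proj(f)\in\Part(m,n)$ and $\mu=\proj(g)\in\Part(l,m)$, then
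\begin{equation}\label{E:comp}
\rho_\lambda\ast\rho_\mu=\frac1{m!}\sum_{\sigma\in\Ss_m}\rho_{\proj(f\circ\sigma\circ g)}\ .
\end{equation}
We have $1_n=\rho_{(1^n)}$. The only morphisms to or from $0$ are the multiples of $1_0$. Since $1_0$ is the unit of any prop structure, formulas for products, including the one for $\odot$, concern objects $\geqslant1$.

\begin{notation}
For $n,k\geqslant1$ and $m\geqslant n$, put
\[e_k^{(n)}=n\,\rho_{(k+1,1^{n-1})}\ ,\qquad x_n=\tfrac1n\,e_1^{(n)}\ ,\qquad y_n=e_2^{(n)}\ ,\qquad P_{m,n}=x_n\ast x_{n+1}\ast\cdots\ast x_{m-1}\ ,\]
with $P_{n,n}=1_n$. By \eqref{E:comp}, the coefficients of $P_{m,n}$ add up to $1$, so that $P_{m,n}\neq0$.
\end{notation}

\begin{definition}
A \emph{rescaling} is an automorphism of $\EL$ which multiplies each $\EL(m,n)$ by $\tau_n\tau_{n+1}\cdots\tau_{m-1}$, for some sequence $(\tau_n)_{n\geqslant1}$ in $\K^\times$.
\end{definition}

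\subsection{Generators and relations}

Let $\ww$ be the graded Lie algebra with basis $(e_k)_{k\geqslant1}$, where $e_k$ has degree $k$ and $[e_i,e_j]=(i-j)e_{i+j}$. Its enveloping algebra $U=\bigoplus_dU_d$ is a domain. The relation $[e_k,e_1]=(k-1)e_{k+1}$ shows that $e_1$ and $e_2$ generate $U$. All $U$-modules will be right modules.

Fix $n\geqslant1$. We identify $\bigoplus_m\EL(m,n)$ with the space of homogeneous polynomials of degree $n$ in variables $p_1,p_2,\ldots$, by $\rho_\lambda\mapsto p_{\lambda_1}\cdots p_{\lambda_n}$. A surjection of type $(k+1,1^{m-1})$ has one distinguished point in its target, and the permutations in \eqref{E:comp} distribute this point uniformly. Hence
\begin{equation}\label{E:action}
\rho_\lambda\ast e_k^{(m)}=\sum_{i=1}^n\lambda_i\,\rho_{\lambda+k\delta_i}\qquad\text{for }\lambda\in\Part(m,n)\ .
\end{equation}
In other words, $-\ast e_k^{(m)}$ is the derivation $D_k$ given by $D_kp_j=jp_{j+k}$. Since $D_jD_i-D_iD_j=(i-j)D_{i+j}$, the rule $f\cdot e_k=f\ast e_k^{(m)}$ makes $\bigoplus_m\EL(m,n)$ a $U$-module. Put $\pi_n(X)=1_n\cdot X$. By associativity,
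\[\pi_n(XX')=\pi_n(X)\ast\pi_{n+d}(X')\qquad\text{for }X\in U_d,\ X'\in U\ .\]

\begin{proposition}\label{P:pbw}
The map $\pi_n\colon U_d\to\EL(n+d,n)$ is surjective, and it is bijective if $d\leqslant n$. In particular, the $x_n$ and the $y_n$ generate $\EL$, and $(y_n,P_{n+2,n})$ is a basis of $\EL(n+2,n)$ for $n\geqslant2$.
\end{proposition}

\begin{proof}
For $r\leqslant n$, the polynomial $\pi_n(e_{k_1}\cdots e_{k_r})=D_{k_r}\cdots D_{k_1}(p_1^n)$ equals
\[n(n-1)\cdots(n-r+1)\,p_{k_1+1}\cdots p_{k_r+1}\,p_1^{n-r}\]
plus monomials divisible by $p_1^{n-r+1}$. By triangularity, the Poincar\'e--Birkhoff--Witt monomials of degree $d$ and length at most $n$ are sent to a basis of $\EL(n+d,n)$. If $d\leqslant n$, the condition on the length is automatic.
\end{proof}

\begin{lemma}\label{L:omega}
Fix $n\geqslant1$. Put $\omega_j=\binom nj\rho_{(2^j,1^{n-j})}\in\EL(n+j,n)$ for $0\leqslant j\leqslant n$, and $\omega_j=0$ for $j>n$. Then
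\[l\,\omega_l=\sum_{j=0}^{l-1}(-2)^{l-j-1}\,\omega_j\cdot e_{l-j}\qquad\text{for all }l\geqslant1\ .\]
\end{lemma}

\begin{proof}
We have $\sum_j\omega_ju^j=(p_1+up_2)^n$. The derivation $\sum_{k\geqslant1}(-2u)^{k-1}D_k$ sends $p_1+up_2$ to
\[\sum_{k\geqslant1}(-2u)^{k-1}(p_{k+1}+2up_{k+2})=p_2\ .\]
It therefore agrees with $\partial/\partial u$ on $(p_1+up_2)^n$. Compare the coefficients of $u^{l-1}$.
\end{proof}

\section{On the characters of the category of partitions}\label{S:char}

This section is devoted to the linear forms on $\EL$ which respect composition. We construct a family of them indexed by pairs of integers, and then show that it contains all the normalized ones.

\subsection{A family of characters}

\begin{definition}
A \emph{character of level $N\geqslant1$} is a family of linear forms $\chi\colon\EL(m,n)\to\K$, for $m\geqslant n\geqslant N$, such that $\chi(1_n)=1$ and $\chi(f\ast g)=\chi(f)\chi(g)$. It is \emph{normalized} if $\chi(x_n)=1$ for all $n\geqslant N$.
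\end{definition}

A character restricts to every higher level. By Proposition~\ref{P:pbw}, a normalized character is determined by its values on the $y_n$.

\begin{notation}
Let $a\geqslant0$, $b\geqslant1$ and $n\geqslant a+b$. For $\alpha\in\N^n$, put $W(\alpha)=\alpha_{a+1}\cdots\alpha_{a+b}$ if $\alpha_1=\cdots=\alpha_a=1$, and $W(\alpha)=0$ otherwise. For $\lambda\in\Part(m,n)$, put
\[\widetilde\chi_{a,b}(\rho_\lambda)=\frac1{n!}\sum_{\sigma\in\Ss_n}W(\lambda_{\sigma(1)},\ldots,\lambda_{\sigma(n)})\ ,\qquad
\chi_{a,b}(\rho_\lambda)=\widetilde\chi_{a,b}(\rho_\lambda)\prod_{j=n}^{m-1}\frac j{j-a+b}\ .\]
\end{notation}

\begin{proposition}\label{P:family}
Both $\widetilde\chi_{a,b}$ and $\chi_{a,b}$ are characters of level $a+b$, and $\chi_{a,b}$ is normalized. We have
\begin{equation}\label{E:values}
\widetilde\chi_{a,b}(e_k^{(n)})=n-a+bk\ ,\qquad\chi_{a,b}(y_n)=\frac{n(n+1)(n-a+2b)}{(n-a+b)(n-a+b+1)}\ .
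\end{equation}
If $(a,b)\neq(a',b')$, then $\chi_{a,b}(y_n)\neq\chi_{a',b'}(y_n)$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\alpha$ have positive entries with sum $m$. The term $\alpha_iW(\alpha+k\delta_i)$ is zero for $i\leqslant a$. It equals $(\alpha_i+k)W(\alpha)$ for $a<i\leqslant a+b$, and $\alpha_iW(\alpha)$ for $i>a+b$. These terms add up to $(m-a+bk)W(\alpha)$. By \eqref{E:action},
\[\widetilde\chi_{a,b}(f\ast e_k^{(m)})=(m-a+bk)\,\widetilde\chi_{a,b}(f)\ .\]
Since $\widetilde\chi_{a,b}(1_n)=1$ and the $e_k^{(m)}$ generate, $\widetilde\chi_{a,b}$ is a character with the stated values. The character $\chi_{a,b}$ is obtained from it by the rescaling which makes it normalized.

The rational function $\chi_{a,b}(y_n)/n(n+1)$ of $n$ is $1/(n-a+1)$ if $b=1$. If $b\geqslant2$, the fraction given by \eqref{E:values} is in lowest terms. In both cases it determines $(a,b)$.
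\end{proof}

\begin{example}\label{Ex:three}
If $\lambda\in\Part(m,n)$ has $r$ parts equal to $1$, then
\[\chi_{0,1}(\rho_\lambda)=1\ ,\qquad\chi_{1,1}(\rho_\lambda)=\frac{r(m-1)}{n(n-1)}\ ,\qquad\chi_{0,2}(\rho_\lambda)=\frac{(n+1)\left(m^2-\sum_i\lambda_i^2\right)}{(n-1)\,m(m+1)}\ .\]
In particular $\chi_{0,1}(y_n)=n$, $\chi_{1,1}(y_n)=n+1$ and $\chi_{0,2}(y_2)=9/5$.
\end{example}

We now study how $\chi_{a,b}$ extends to a lower level.

\begin{lemma}\label{L:descent}
Let $n\geqslant\max(1,a+b-1)$, and let $\chi$ be a character of level $n$ whose restriction to level $n+1$ is $\chi_{a,b}$.
\begin{enumerate}
\item[(a)] If $\chi(x_n)=0$, then $\chi$ vanishes on $\EL(m,n)$ for all $m>n$.
\item[(b)] If $\chi(x_n)=1$, then $n\geqslant a+b$ and $\chi=\chi_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose $\chi$ with a rescaling having $\tau_n=1$, so that its restriction to level $n+1$ becomes $\widetilde\chi_{a,b}$. Put $s=n-a\geqslant b-1$ and $g_k=\chi(e_k^{(n)})$. We claim that
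\[g_k=c\,(s+bk)\quad\text{for some }c\in\K\ ,\qquad\text{and that }c=0\text{ if }s=b-1\ .\]
Both statements follow from the claim, because $s+b>0$ and every morphism of positive degree with target $n$ is a sum of composites $e_k^{(n)}\ast f$.

The relations of $\ww$ give the linear system
\begin{equation}\label{E:system}
(s+i+bj)\,g_i-(s+j+bi)\,g_j=(i-j)\,g_{i+j}\qquad(i,j\geqslant1)\ .
\end{equation}
The sequence $(s+bk)_k$ is a solution with nonzero first term. Consider a solution with $g_1=0$, and put $w=s+b\geqslant2b-1$. The equations with $j=1$ read $(i-1)g_{i+1}=(w+i)g_i$ for $i\geqslant2$, so this solution is determined by $g_2$. In particular,
\[g_3=(w+2)\,g_2\ ,\qquad g_5=\tfrac16(w+2)(w+3)(w+4)\,g_2\ .\]
The equation with $(i,j)=(3,2)$ then becomes
\[w\,\big((w+1)(w+2)-6b\big)\,g_2=0\ .\]
Now $(w+1)(w+2)\geqslant2b(2b+1)\geqslant6b$, with equality throughout only if $(b,s)=(1,0)$. In that case $(k^2)_k$ is a second solution of \eqref{E:system}. So in all cases $g_k=c(s+bk)+c'k^2$ for some $c,c'\in\K$.

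The series $Z(u)=c+\sum_{j\geqslant1}\chi(\omega_j)u^j$ is a polynomial. For $j\geqslant1$ we have $\chi(\omega_j\cdot e_k)=(s+j+bk)\chi(\omega_j)$. Applying $\chi$ to Lemma~\ref{L:omega} therefore gives
\[Z'=\frac{sZ+uZ'}{1+2u}+\frac{bZ}{(1+2u)^2}+c'\,\frac{1-2u}{(1+2u)^3}\ .\]
The triple pole at $u=-1/2$ forces $c'=0$. The remaining equation, with $Z(0)=c$, has the unique solution $Z=c\,(1+u)^{s-b}(1+2u)^b$. If $s=b-1$, this is a polynomial only for $c=0$.
\end{proof}

\subsection{Two lemmas on polynomial rings}\label{S:poly}

Let $A=\K[t_1,\ldots,t_N]$ and $E_k=\sum_it_i^{k+1}\partial/\partial t_i$. An ideal of $A$ is \emph{stable} if it is preserved by all $E_k$ with $k\geqslant1$. Let $\mathcal L$ be the set of linear forms $t_i$ and $t_i-t_j$, for $i\neq j$. Each of them divides its image under $E_k$. The first assertion below is a classical fact due to Seidenberg \cite{Sei67}.

\begin{lemma}\label{L:stable}
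The minimal primes over a stable ideal are stable. A stable prime ideal is generated by the elements of $\mathcal L$ that it contains.
\end{lemma}

\begin{proof}
Let $\pp$ be minimal over a stable ideal $I$. The kernel of the ring morphism $\exp(uE_k)\colon A\to(A/\pp)[[u]]$ is a prime ideal lying between $I$ and $\pp$. It is therefore $\pp$, which gives $E_k\pp\subset\pp$.

Now let $\pp$ be a stable prime. The quotient of $A$ by the ideal generated by $\mathcal L\cap\pp$ is a polynomial ring $\K[z_1,\ldots,z_r]$, on which $E_k$ acts as $\sum_sz_s^{k+1}\partial/\partial z_s$. The image $\bar\pp$ of $\pp$ is a stable prime containing no $z_s$ and no $z_s-z_{s'}$. So it does not contain
\[\det\big(z_s^{k+1}\big)_{1\leqslant k,s\leqslant r}=\prod_sz_s^2\prod_{s<s'}(z_{s'}-z_s)\ .\]
By Cramer's rule, $\bar\pp$ is preserved by all $\partial/\partial z_s$. Being proper, it is zero.
\end{proof}

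For scalars $b_s,\mu_s\in\K$, the formula
\begin{equation}\label{E:density}
z^\alpha\cdot e_k=\sum_{s=1}^r(\alpha_s+\mu_s+b_sk)\,z^{\alpha+k\delta_s}
\end{equation}
makes $B=\K[z_1,\ldots,z_r]$ a $U$-module. These are the tensor products of modules of densities studied by Feigin and Fuchs \cite{FF82}. The next lemma finds an ideal inside a large submodule. A related statement for symmetric polynomials is announced in the introduction of \cite{SST}. The elements $\Omega_h$ in the proof are analogues, with $r$ factors, of the differentiators of Billig and Futorny \cite{BF16}.

\begin{lemma}\label{L:key}
Assume that $r\geqslant2$ and that $b_s\neq1$ for all $s$. Let $D\in B$ be a nonzero homogeneous polynomial such that $DB$ is a submodule. Let $\zeta\colon DB\to M$ be a morphism of $U$-modules which has rank at most one on each homogeneous component. Then $\zeta(qDB)=0$ for some nonzero $q\in B$.
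\end{lemma}

\begin{proof}
Put $\vartheta_s=z_s\partial/\partial z_s$ and $\Delta=z_1\cdots z_r\prod_{s\neq s'}(z_s-z_{s'})^r$. The polynomial $\Delta$ is symmetric.

\smallskip\noindent\emph{Step 1: some elements of $U$.} For a symmetric polynomial $h=\sum_\kappa h_\kappa z^\kappa$ divisible by $\Delta$, put
\[\Omega_h=\frac1{r!}\sum_\kappa h_\kappa\,e_{\kappa_1}\cdots e_{\kappa_r}\ .\]
For fixed $\alpha$, formula \eqref{E:density} gives
\[z^\alpha\cdot e_{\kappa_1}\cdots e_{\kappa_r}=z^\alpha\sum_jQ_j(\kappa)\,z_{j(1)}^{\kappa_1}\cdots z_{j(r)}^{\kappa_r}\ .\]
Here $j$ runs over the maps from $\{1,\ldots,r\}$ to itself, and $Q_j$ is a polynomial of degree at most $r$. The contribution of $j$ to $r!\,z^\alpha\cdot\Omega_h$ is thus $z^\alpha\,(Q_j(\vartheta)h)(z_{j(1)},\ldots,z_{j(r)})$. It vanishes if $j$ is not injective, because $h$ vanishes to order $2r>r$ on each diagonal. If $j$ is bijective, then $Q_j(\kappa)=\prod_i(\alpha_{j(i)}+\mu_{j(i)}+b_{j(i)}\kappa_i)$, and the contribution does not depend on $j$ since $h$ is symmetric. Hence
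\[z^\alpha\cdot\Omega_h=z^\alpha\prod_s(\alpha_s+\mu_s+b_s\vartheta_s)\,h=\prod_s\big((1-b_s)\alpha_s+\mu_s+b_s\vartheta_s\big)(z^\alpha h)\ .\]
For $T\subset\{1,\ldots,r\}$, put $\vartheta_T=\prod_{s\in T}\vartheta_s$ and $c_T(\alpha)=\prod_{s\in T}b_s\prod_{s\notin T}((1-b_s)\alpha_s+\mu_s)$. By linearity,
\begin{equation}\label{E:Omega}
q\cdot\Omega_h=\sum_T\vartheta_T\big(h\;c_T(\vartheta)q\big)\qquad\text{for all }q\in B\ .
\end{equation}

\smallskip\noindent\emph{Step 2: an operator killing $\ker\zeta$.} Extend $\zeta$ to a linear map $\eta\colon B\to M$. The space $\Hom_\K(B,M)$ is a $B$-module via $(q\phi)(q')=\phi(qq')$. If $\eta$ is a torsion element, the lemma holds. Assume that it is not. Then there is a $B$-linear map $\psi$ from $\Hom_\K(B,M)$ to the fraction field of $B$ with $\psi(\eta)\neq0$.

Let $q\in\ker\zeta$. Then $\eta(q\cdot\Omega_h)=0$ for all $h$. Taking $h=\Delta\sum_{\sigma\in\Ss_r}\sigma(q')$ in \eqref{E:Omega}, with $q'\in B$ arbitrary, we obtain
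\[\Delta\sum_{T,\sigma}\sigma^{-1}\big(c_T(\vartheta)q\big)\,(\eta\circ\vartheta_T\circ\sigma)=0\quad\text{in }\Hom_\K(B,M)\ .\]
Apply $\psi$, cancel $\Delta$, and clear the denominators of the finitely many fractions $\psi(\eta\circ\vartheta_T\circ\sigma)$. This gives polynomials $a_{T,\sigma}\in B$, independent of $q$ and with $a_{\emptyset,\mathrm{id}}\neq0$, such that the operator
\[\Theta(q)=\sum_{T,\sigma}a_{T,\sigma}\;\sigma^{-1}\big(c_T(\vartheta)q\big)\]
vanishes on $\ker\zeta$.

\smallskip\noindent\emph{Step 3: the contradiction.} We can write
\[\Theta(Dz^\alpha)=\sum_\sigma C_\sigma(\alpha)\,\sigma^{-1}(z^\alpha)\ ,\]
where $C_\sigma$ is a polynomial in $\alpha_1,\ldots,\alpha_r$ with coefficients in $B$. Only $T=\emptyset$ contributes to the coefficient of $\alpha_1\cdots\alpha_r$ in $C_{\mathrm{id}}$. This coefficient is $a_{\emptyset,\mathrm{id}}\,D\prod_s(1-b_s)$, so $C_{\mathrm{id}}\neq0$. Let $R$ bound the degrees in $z$ of all the $C_\sigma$.

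Choose $\alpha,\beta\in\N^r$ with $|\alpha|=|\beta|$, such that $C_{\mathrm{id}}(\alpha)$ and $C_{\mathrm{id}}(\beta)$ are nonzero and any two of the $2r$ entries of $(\alpha,\beta)$ differ by more than $R$. This is possible because $\N^{2r}$ meets the hyperplane $|\alpha|=|\beta|$ in a Zariski dense subset and, as $r\geqslant2$, the conditions exclude finitely many proper closed subsets of this hyperplane.

No two of the polynomials $C_\sigma(\alpha)\sigma^{-1}(z^\alpha)$ and $C_\sigma(\beta)\sigma^{-1}(z^\beta)$, for $\sigma\in\Ss_r$, have a monomial in common. Therefore $\Theta(Dz^\alpha)$ and $\Theta(Dz^\beta)$ are linearly independent. But $Dz^\alpha$ and $Dz^\beta$ have the same degree, so a nontrivial linear combination of them lies in $\ker\zeta$. This contradicts Step 2.
\end{proof}

\subsection{The classification of normalized characters}\label{S:class}

\begin{theorem}\label{T:char}
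The normalized characters of level $N$ are the restrictions of the $\chi_{a,b}$ with $a\geqslant0$, $b\geqslant1$ and $a+b\leqslant N$. There are exactly $N(N+1)/2$ of them.
\end{theorem}

\begin{proof}
Let $\chi$ be normalized of level $N$. It suffices to find a pair $(a,b)$ such that $\chi(y_n)=\chi_{a,b}(y_n)$ for all large $n$. Indeed, $\chi$ and $\chi_{a,b}$ then agree at some high level, and repeated use of Lemma~\ref{L:descent}(b) shows that $a+b\leqslant N$ and that they agree at level $N$. The count follows from Proposition~\ref{P:family}.

\smallskip\noindent\emph{Step 1: a stable ideal.} Let $M=\bigoplus_{m\geqslant N}\K v_m$ be the $U$-module given by $v_m\cdot e_k=\chi(e_k^{(m)})v_{m+k}$. The element $e_1$ acts injectively on $M$. Make $A$ a $U$-module by $q\cdot e_k=E_kq+(\sum_it_i^k)q$. Stable ideals are submodules. By \eqref{E:action}, the map
\[\xi\colon A\longrightarrow M\ ,\qquad t^\alpha\longmapsto\chi\big(\rho_{\alpha+(1,\ldots,1)}\big)\,v_{N+|\alpha|}\]
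is $U$-linear. It is invariant under $\Ss_N$. It is nonzero in every degree, since $\xi(1\cdot e_1^d)=v_N\cdot e_1^d$.

The ideal $I=\{q\in A\mid\xi(qA)=0\}$ is graded and has infinite codimension. It is stable, because $(E_kq)q'=(qq')\cdot e_k-q\,(q'\cdot e_k)$. Choose a minimal prime $\pp$ over $I$ other than $(t_1,\ldots,t_N)$. By Lemma~\ref{L:stable}, there are a decomposition
\[\{1,\ldots,N\}=S_0\sqcup S_1\sqcup\cdots\sqcup S_r\ ,\qquad r\geqslant1\ ,\]
and elements $i_s\in S_s$ for $s\geqslant1$, such that $\pp$ is generated by the forms
\begin{equation}\label{E:gens}
t_i\quad(i\in S_0)\ ,\qquad t_i-t_{i_s}\quad(s\geqslant1,\ i\in S_s\setminus\{i_s\})\ .
\end{equation}
The set $S_0$ may be empty. We write $A/\pp=B=\K[z_1,\ldots,z_r]$, where $z_s$ is the class of $t_{i_s}$.

\smallskip\noindent\emph{Step 2: reduction to densities.} The ideal $IA_\pp$ of the local ring $A_\pp$ is proper and contains a power of $\pp$. Let $\ell$ be a product of forms \eqref{E:gens}, with repetitions allowed, of maximal degree such that $\ell\notin IA_\pp$. Then $\ell\pp\subset IA_\pp$, so the ideal $J=\{q\mid q\ell\pp\subset I\}$ is not contained in $\pp$. It is stable, since $I$ and $\ell\pp$ are. By Lemma~\ref{L:stable}, each minimal prime over $J$ contains an element of $\mathcal L\setminus\pp$. Hence $J$ contains a power $D$ of the product of all the elements of $\mathcal L\setminus\pp$. Let $\bar D\neq0$ be the class of $D$ in $B$.

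For $s\geqslant1$, let $b_s$ be the number of factors of $\ell$ of the form $t_i-t_{i_s}$. Modulo $\pp$ we have
\[\sum_it_i^k\equiv\sum_s|S_s|\,z_s^k\ ,\qquad\frac{E_k\ell}\ell\equiv\sum_sb_s(k+1)\,z_s^k\ .\]
So the module $\ell A/\ell\pp$ is $B$ with the action \eqref{E:density}, where $\mu_s=|S_s|+b_s$. The image of $D\ell A$ in it is the submodule $\bar DB\cong D\ell A/D\ell\pp$. Since $D\ell\pp\subset I$, we obtain a $U$-linear map
\[\zeta\colon\bar DB\longrightarrow M\ ,\qquad\zeta(\bar D\bar q)=\xi(D\ell q)\ .\]
It sends the polynomials of degree $j$ to $\K v_{N+\deg\ell+j}$. Moreover
\begin{equation}\label{E:nontorsion}
\zeta(\bar q\bar DB)\neq0\qquad\text{for all nonzero }\bar q\in B\ .
\end{equation}
Otherwise we would have $qD\ell\in I$ with $qD\notin\pp$, contrary to $\ell\notin IA_\pp$.

\smallskip\noindent\emph{Step 3: we have $r=1$.} Suppose that $b_s=1$ for some $s$, and let $t_i-t_{i_s}$ be the corresponding factor of $\ell$. The transposition $\sigma$ of $i$ and $i_s$ sends $\ell$ to $-\ell$. It acts trivially on $A/\pp$, and it fixes $D$ because it permutes $\mathcal L\setminus\pp$. By the invariance of $\xi$,
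\[\xi(D\ell q)=-\xi\big(D\ell\,\sigma(q)\big)=-\xi(D\ell q)\qquad\text{for all }q\in A\ .\]
Thus $\zeta=0$, contrary to \eqref{E:nontorsion}. So no $b_s$ equals $1$, and Lemma~\ref{L:key} together with \eqref{E:nontorsion} gives $r=1$.

\smallskip\noindent\emph{Step 4: conclusion.} Put $z=z_1$, $b=b_1\geqslant0$ and $a=|S_0|+\deg\ell-b\geqslant0$. For $n=N+\deg\ell+j$, formula \eqref{E:density} reads
\[z^j\cdot e_k=(n-a+bk)\,z^{j+k}\ .\]
Since $\zeta\neq0$ and $e_1$ acts injectively on $M$, the vector $\zeta(z^j)$ is a nonzero multiple of $v_n$ for all large $j$. Comparing the actions of $e_2$ and $e_1^2$ on it, we find
\[\frac{\chi(y_n)}{n(n+1)}=\frac{n-a+2b}{(n-a+b)(n-a+b+1)}\qquad\text{for all large }n\ .\]
The right-hand side is the same for $b=0$ and $b=1$, so we may take $b\geqslant1$. By \eqref{E:values}, this is what we needed.
\end{proof}

\begin{remark}\label{R:level1}
For $N=1$ the theorem is immediate. A normalized character takes the value $1$ on $\rho_{(n)}=P_{n,1}$, and $\rho_{(n)}\ast\rho_\lambda=\rho_{(m)}$ for $\lambda\in\Part(m,n)$. So it takes the value $1$ on every $\rho_\lambda$.

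For $N=2$ there is an independent check. Put $\theta_n=\chi(y_n)/n(n+1)$. Lemma~\ref{L:omega}, with $n=2$ and $l=3,4,5$, gives
\[\theta_3=\frac{6\theta_2+1}{12}\ ,\qquad\theta_4=\frac{2\theta_2+1}{9-2\theta_2}\ ,\qquad\theta_5=\frac{2\theta_2+3}{26-12\theta_2}\ .\]
The relation $[e_3,e_2]=e_5$ then becomes $(3\theta_2-1)(2\theta_2-1)(10\theta_2-3)=0$. The three roots correspond to the three characters of Example~\ref{Ex:three}.
\end{remark}

\begin{corollary}\label{C:aut}
Every automorphism of $\EL$ which fixes the objects is a rescaling.
\end{corollary}

\begin{proof}
After composing the automorphism $\Phi$ with a rescaling, we may assume that it fixes all the $x_n$, and hence $y_1=P_{3,1}$. For $n\geqslant2$, write $\Phi(y_n)=\alpha_ny_n+\beta_nP_{n+2,n}$. Composition with $\Phi$ permutes the normalized characters of each level. So it fixes $\chi_{0,1}$, and it fixes or exchanges $\chi_{1,1}$ and $\chi_{0,2}$. An affine map fixing $2$ cannot exchange $3$ and $9/5$, so evaluation on $y_2$ excludes the exchange. Thus $X\mapsto\alpha_nX+\beta_n$ fixes both $n$ and $n+1$, and $\Phi(y_n)=y_n$.
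\end{proof}

\section{The graded linear props spanned by partitions}\label{S:props}

A prop structure on $\EL$ is encoded by one endofunctor and one sign. We use this to attach a prop structure to every character of level one. We then analyse the possible endofunctors by means of Theorem~\ref{T:char}, and derive the main theorem.

\subsection{Prop structures and shift functors}

\begin{definition}
A \emph{shift functor} is a functor $L\colon\EL\to\EL$ with $L(n)=n+1$ for all $n$. It satisfies $L(x_n)=c_nx_{n+1}$ for some scalars $c_n$. Its \emph{threshold} is the least $N\geqslant1$ such that $c_n\neq0$ for all $n\geqslant N$, or $\infty$ if there is none. The threshold of a prop structure is that of $1_1\otimes-$.
\end{definition}

Conjugating $L$ by a rescaling replaces $c_n$ by $c_n\tau_{n+1}/\tau_n$. If the threshold $N$ is finite, we can therefore arrange that $c_n=1$ for all $n\geqslant N$.

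\begin{lemma}\label{L:shift}
Prop structures on $\EL$ correspond bijectively to pairs $(L,\epsilon)$, where $L$ is a shift functor and $\epsilon=\pm1$, such that
\begin{equation}\label{E:C}
L^{n'}(f)\ast L^m(g)=(-\epsilon)^{\dg(f)\dg(g)}\,L^n(g)\ast L^{m'}(f)
\end{equation}
for all $f\in\EL(m,n)$ and $g\in\EL(m',n')$. The correspondence is given by
\begin{equation}\label{E:product}
f\otimes g=\epsilon^{\dg(f)n'}\,L^{n'}(f)\ast L^m(g)\ ,\qquad s_{m,m'}=\epsilon^{mm'}\,1_{m+m'}\ .
\end{equation}
\end{lemma}

\begin{proof}
Given a prop structure, put $L=1_1\otimes-$, so that $L^k=1_k\otimes-$. Endomorphisms in $\EL$ are scalars. Hence $s_{1,1}=\epsilon1_2$ with $\epsilon^2=1$, and the hexagon axioms give $s_{m,m'}=\epsilon^{mm'}1_{m+m'}$. Naturality of the symmetry gives $f\otimes1_k=\epsilon^{\dg(f)k}L^k(f)$. The equalities
\[f\otimes g=(f\otimes1_{n'})\ast(1_m\otimes g)=(-1)^{\dg(f)\dg(g)}(1_n\otimes g)\ast(f\otimes1_{m'})\]
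now yield \eqref{E:product} and \eqref{E:C}.

Conversely, define $\otimes$ and $s$ by \eqref{E:product}. The unit and hexagon axioms are clear. For $h\in\EL(m'',n'')$, both bracketings of $f\otimes g\otimes h$ are equal to
\[\epsilon^{\dg(f)(n'+n'')+\dg(g)n''}\,L^{n'+n''}(f)\ast L^{m+n''}(g)\ast L^{m+m'}(h)\ .\]
For $f'\in\EL(l,m)$ and $g'\in\EL(l',m')$, we have
\[(f\otimes g)\ast(f'\otimes g')=\epsilon^{\dg(f)n'+\dg(f')m'}\,L^{n'}(f)\ast L^m(g)\ast L^{m'}(f')\ast L^l(g')\ .\]
Applying \eqref{E:C} to the two middle factors gives the interchange law. Finally, \eqref{E:C} gives $(-1)^{\dg(f)\dg(g)}g\otimes f=\epsilon^{mm'+nn'}f\otimes g$, which is the naturality of $s$.
\end{proof}

\begin{proposition}\label{P:exist}
Let $\chi$ be any character of level one, and put $c_n=\chi(x_n)$. There is a prop structure $\odot_\chi$ on $\EL$, with $\epsilon=-1$, such that for $f\in\EL(m,n)$ and $g\in\EL(m',n')$ with $n,n'\geqslant1$,
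\[f\odot_\chi g=(-1)^{\dg(f)n'}\,\chi(f)\,\chi(g)\Big(\prod_{(i,j)}c_{i+j}\Big)P_{m+m',n+n'}\ .\]
The product runs over the pairs with $1\leqslant i<m$ and $1\leqslant j<m'$ such that $i\geqslant n$ or $j\geqslant n'$.
\end{proposition}

\begin{proof}
The formula $L_\chi(f)=\chi(f)P_{m+1,n+1}$ defines a shift functor. For $k\geqslant1$,
\[L_\chi^k(f)=\chi(f)\Big(\prod_{i=n}^{m-1}\prod_{j=1}^{k-1}c_{i+j}\Big)P_{m+k,n+k}\ .\]
Hence $L_\chi^{n'}(f)\ast L_\chi^m(g)=\chi(f)\chi(g)\big(\prod_{(i,j)}c_{i+j}\big)P_{m+m',n+n'}$, with the index set of the statement. This expression is symmetric in $f$ and $g$, so \eqref{E:C} holds with $\epsilon=-1$.
\end{proof}

Taking $\chi=\chi_{0,1}$, we recover the product $\odot$ of \cite[Theorem~3.10]{EHLVZ}.

\begin{notation}
For $a+b\leqslant N<\infty$, let $\chi^N_{a,b}$ be the character of level one which equals $\chi_{a,b}$ on morphisms with target at least $N$, and vanishes on morphisms of positive degree with target less than $N$. Let $\chi^\infty$ be the character of level one which vanishes in all positive degrees.
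\end{notation}

\subsection{The structure of shift functors}

The two propositions below do not assume condition \eqref{E:C}.

\begin{proposition}\label{P:finite}
Let $L$ be a shift functor of finite threshold $N$, with $c_n=1$ for all $n\geqslant N$. There is a pair $(a,b)$ with $a\geqslant0$, $b\geqslant1$ and $a+b\leqslant N$ such that
\[L^k(f)=\chi^N_{a,b}(f)\,P_{m+k,n+k}\]
for all $f\in\EL(m,n)$, whenever $n,k\geqslant1$ and $n+k>N$.
\end{proposition}

\begin{proof}
For $n\geqslant N$, write $L(y_n)=\alpha_ny_{n+1}+\beta_nP_{n+3,n+1}$. If $\psi$ is a normalized character of level $N+1$, then $\psi\circ L$ is a normalized character of level $N$, and
\[(\psi\circ L)(y_n)=\alpha_n\psi(y_{n+1})+\beta_n\ .\]
By Theorem~\ref{T:char}, there are more normalized characters of level $N+1$ than of level $N$. So two distinct ones have the same composite with $L$. Their values on $y_{n+1}$ differ for large $n$, by Proposition~\ref{P:family}. Hence $\alpha_n=0$ for large $n$.

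It follows that $\chi_{0,1}\circ L$ and $\chi_{1,1}\circ L$ agree on $y_n$ for large $n$. By Theorem~\ref{T:char} and Proposition~\ref{P:family}, they are equal at level $N$ to one and the same $\chi_{a,b}$, with $a+b\leqslant N$. Since $\chi_{0,1}(y_{n+1})\neq\chi_{1,1}(y_{n+1})$ for every $n\geqslant1$, we get $\alpha_n=0$ for \emph{all} $n\geqslant N$. Therefore
\begin{equation}\label{E:high}
L(f)=\chi_{a,b}(f)\,P_{m+1,n+1}\qquad\text{for }f\in\EL(m,n),\ n\geqslant N\ ,
\end{equation}
as both sides respect composition and agree on generators.

Now let $n\geqslant1$ be arbitrary. If $k\geqslant1$ and $n+k>N$, then $L^{k-1}(f)$ has target at least $N$. By \eqref{E:high}, we have $L^k(f)=\chi(f)P_{m+k,n+k}$ for a scalar $\chi(f)$ independent of $k$. The forms $\chi=\chi_{0,1}\circ L^N$ constitute a character of level one. It satisfies $\chi\circ L=\chi$ and restricts to $\chi_{a,b}$ at level $N$.

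If $N=1$ we are done. If $N\geqslant2$, then $c_{N-1}=0$, so $\chi(x_{N-1})=0$. By Lemma~\ref{L:descent}(a), $\chi$ kills the morphisms of positive degree with target $N-1$. Since $\chi\circ L=\chi$, it also kills those with smaller target. Thus $\chi=\chi^N_{a,b}$.
\end{proof}

\begin{proposition}\label{P:nil}
Let $L$ be a shift functor of infinite threshold. Then every morphism of positive degree is killed by a power of $L$.
\end{proposition}

\begin{proof}
The morphisms killed by a power of $L$ form a two-sided ideal $\mathcal N$, and $L(f)\in\mathcal N$ implies $f\in\mathcal N$. Since infinitely many $c_n$ vanish, $\mathcal N$ contains all the $x_n$. It therefore contains all the $e_k^{(n)}$ with $k\neq2$. It remains to prove that $y_n\in\mathcal N$ for each $n\geqslant1$.

Modulo $\mathcal N$, Lemma~\ref{L:omega} gives $j\,\omega_{2j}\equiv-\omega_{2j-2}\cdot e_2$. So $\omega_{2n}\equiv(-1)^n\pi_n(e_2^n)/n!$. As $\omega_{2n}=0$, for some $k\geqslant n$ we have
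\[L^k(y_n)\ast L^k(y_{n+2})\ast\cdots\ast L^k(y_{3n-2})=0\quad\text{in }\EL(3n+k,n+k)\ .\]
Lift the $n$ factors to $U_2$. The product of the lifts is zero, because $\pi_{n+k}$ is injective on $U_{2n}$ by Proposition~\ref{P:pbw}. Since $U$ is a domain, one of the lifts is zero. Thus $y_j\in\mathcal N$ for some $j\geqslant n$. Then $\mathcal N$ contains $\EL(j+2,j)$, which is spanned by $y_j$ and $x_j\ast x_{j+1}$. In particular it contains $L^{j-n}(y_n)$, and hence $y_n$.
\end{proof}

\subsection{Classification and uniqueness}

\begin{theorem}\label{T:main}
Let $\otimes$ be a prop structure on $\EL$, with threshold $N$.
\begin{enumerate}
\item[(a)] Suppose that $N$ is finite. Then $s_{m,m'}=(-1)^{mm'}1_{m+m'}$. There is a unique pair $(a,b)$ with $a\geqslant0$, $b\geqslant1$ and $a+b\leqslant N$ such that, after transport along a suitable rescaling,
\[f\otimes g=(-1)^{\dg(f)n'}\,\chi^N_{a,b}(f)\,\chi^N_{a,b}(g)\,P_{m+m',n+n'}\]
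for all $f\in\EL(m,n)$ and $g\in\EL(m',n')$ with $n,n'\geqslant1$ and $n+n'>N$. No rescaling is needed if $1_1\otimes x_n=x_{n+1}$ for all $n\geqslant N$.
\item[(b)] Suppose that $N=\infty$. For every $f$ of positive degree, there is an integer $k$ such that $f\otimes g=0$ and $g\otimes f=0$ for all $g$ with target at least $k$.
\item[(c)] The threshold and the pair $(a,b)$ are isomorphism invariants. Every triple $(N,a,b)$ as in {\rm(a)} occurs, and so does $N=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(L,\epsilon)$ be the pair given by Lemma~\ref{L:shift}.

For (a), rescale so that $c_n=1$ for $n\geqslant N$. With $f=g=x_N$, condition \eqref{E:C} reads $P_{2N+2,2N}=-\epsilon P_{2N+2,2N}$, so $\epsilon=-1$. The formula for $f\otimes g$ follows from \eqref{E:product} and Proposition~\ref{P:finite}, which applies to both $L^{n'}(f)$ and $L^m(g)$.

To prove uniqueness, consider two structures satisfying the formula, for the pairs $(a,b)$ and $(a',b')$, and related by a rescaling $(\tau_n)$. Both have $c_n=1$ for $n\geqslant N$, so $\tau_n$ is constant for $n\geqslant N$. Comparing the values of $1_1\otimes y_n$ gives $\chi_{a,b}(y_n)=\chi_{a',b'}(y_n)$ for $n\geqslant N$. Hence $(a,b)=(a',b')$.

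Point (b) follows from \eqref{E:product}, Proposition~\ref{P:nil} and the symmetry.

For (c), every isomorphism is a rescaling by Corollary~\ref{C:aut}. Rescalings preserve the threshold, and they preserve $(a,b)$ by the uniqueness in (a). For existence, apply Proposition~\ref{P:exist} to $\chi^N_{a,b}$ and to $\chi^\infty$.
\end{proof}

\begin{corollary}\label{C:conj}
The product $\odot$ is the only prop structure on $\EL$ such that
\[\rho_{(1)}\otimes\rho_{(2,1^m)}=\rho_{(2,1^{m+1})}\qquad\text{for all }m\geqslant0\ .\]
In particular, \cite[Conjecture~3.12]{EHLVZ} is true. Moreover, for any prop structure $\otimes$ on $\EL$, the following are equivalent:
\begin{enumerate}
\item[($i$)] $1_1\otimes x_n\neq0$ for all $n\geqslant1$;
\item[($ii$)] $\otimes$ is isomorphic to $\odot$;
\item[($iii$)] the underlying operad of $\otimes$ is isomorphic to the suspension $\SCom$ of the commutative operad.
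\end{enumerate}
\end{corollary}

\begin{proof}
For $N=1$, the only possible pair is $(0,1)$, and the condition $n+n'>N$ always holds. So Theorem~\ref{T:main}(a) gives the first statement and ($i$)$\Rightarrow$($ii$). The underlying operad of $\odot$ is $\SCom$ by \cite[Remark~3.11]{EHLVZ}, whence ($ii$)$\Rightarrow$($iii$). Finally, in the underlying operad of $\otimes$ we have
\[\rho_{(n)}\circ_n\rho_{(2)}=\rho_{(n)}\ast L^{n-1}(x_1)=c_1\cdots c_{n-1}\,\rho_{(n+1)}\ .\]
Partial compositions of nonzero operations of $\SCom$ are nonzero, so ($iii$)$\Rightarrow$($i$).
\end{proof}

\begin{remark}
The conjecture itself does not need Section~\ref{S:poly}. If $c_n=1$ for all $n$, then $\chi_{0,1}\circ L=\chi_{1,1}\circ L=\chi_{0,1}$ by the first paragraph of Remark~\ref{R:level1}. This gives \eqref{E:high} at once.
\end{remark}

\begin{corollary}\label{C:monoidal}
Let $\otimes$ be a strict monoidal structure on the graded linear category $\EL$ which is addition on objects, with no symmetry assumed. If $1_1\otimes x_n\neq0$ and $x_n\otimes1_1\neq0$ for all $n$, then $\otimes$ is the transport of $\odot$ along a rescaling.
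\end{corollary}

\begin{proof}
Consider the shift functors $L=1_1\otimes-$ and $R=-\otimes1_1$. Rescale so that $L(x_n)=x_{n+1}$, and write $R(x_n)=\gamma_nx_{n+1}$. Associativity gives $LR=RL$, so $\gamma_n$ is a nonzero constant $\gamma$. By Proposition~\ref{P:finite} with $N=1$, the functors $L$ and $f\mapsto\gamma^{-\dg(f)}R(f)$ are both equal to $L_{\chi_{0,1}}$. The interchange law gives $R(x_1)\ast L^2(x_1)=-L(x_1)\ast R^2(x_1)$, that is, $\gamma=-\gamma^2$. Hence $\gamma=-1$, and $f\otimes g=R^{n'}(f)\ast L^m(g)=f\odot g$.
\end{proof}

The next two examples show that the hypotheses above cannot be dropped.

\begin{example}
Let $Z$ be a set of positive integers. For $\lambda\in\Part(m,n)$, put $\chi_Z(\rho_\lambda)=0$ if $Z$ meets $\{n,\ldots,m-1\}$, and $\chi_Z(\rho_\lambda)=1$ otherwise. This is a character. The structure $\odot_{\chi_Z}$ has $c_n=0$ for $n\in Z$ and $c_n=1$ for $n\notin Z$, and the set $Z$ is an isomorphism invariant. So $\EL$ has uncountably many pairwise non-isomorphic prop structures. Taking $Z$ to be a singleton, we see that uniqueness in Corollary~\ref{C:conj} fails, even up to isomorphism, if any single value of $m$ is omitted.
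\end{example}

\begin{example}\label{Ex:moduli}
Let $\chi$ be either $\chi^N_{a,b}$ with $N\geqslant5$, or $\chi^\infty$ with $N=\infty$. Let $w$ be any element of the plane $\EL(5,3)$. Define $L_w$ to be $L_\chi$ on all spaces of morphisms except $\EL(4,2)$, where we put
\[L_w(P_{4,2})=0\ ,\qquad L_w(y_2)=w\ .\]
Let $f$ and $g$ be composable and of positive degree, with the target of $f$ less than $N$. Then $L_w(f\ast g)=0$. Also $L_w(f)\ast L_w(g)=0$, since $L_w(f)\neq0$ forces $g$ to have target $4<N$. Hence $L_w$ is a shift functor. Moreover $L_w^k=L_\chi^k$ for $k\geqslant2$.

Condition \eqref{E:C}, with $\epsilon=-1$, only needs to be checked for $f$ and $g$ of positive degree. If $n=1$ or $n'=1$, both sides vanish. Otherwise all the exponents are at least $2$, and the condition follows from the one for $L_\chi$.

We obtain prop structures with the same invariants as $\odot_\chi$. Rescalings multiply $w$ by scalars, so distinct lines $\K w$ give non-isomorphic structures. Thus the restriction $n+n'>N$ in Theorem~\ref{T:main}(a) cannot be removed in general, and the structures of infinite threshold also depend on continuous parameters.
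\end{example}

\section{Consequences for functor homology on free groups}\label{S:ext}

Let $\Fgr$ be the category of functors from finitely generated free groups to $\K$-vector spaces, and let $\abK$ be the abelianization functor tensored with $\K$. By \cite[Section~4]{EHLVZ}, which builds on \cite{Ves18,KV23}, there are isomorphisms
\[\EL(m,n)\cong\Ext^\bullet_{\Fgr}(\Lambda^n\circ\abK,\Lambda^m\circ\abK)\]
under which $\ast$ is the Yoneda product. By Proposition~\ref{P:pbw}, these groups are generated under the Yoneda product by $\Ext^1$ and $\Ext^2$, and in the range $m\leqslant2n$ their product is that of the enveloping algebra $U$. By Corollary~\ref{C:monoidal}, they carry, up to rescaling, exactly one horizontal composition for which multiplication by the identity of $\abK$, on either side, is injective on $\Ext^1$.

It is observed in \cite[Remark~4.1]{EHLVZ} that the external product coming from the Hopf structure of the exterior algebra is not compatible with the Yoneda product. The following corollary shows that no product which is injective in one variable can be.

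\begin{corollary}
For any strict monoidal structure on the graded linear category $\EL$ which is addition on objects, the functor $1_1\otimes-$ is not faithful. In particular, there is no such structure of the form $\rho_\lambda\otimes\rho_\mu=c_{\lambda,\mu}\,\rho_{\lambda\cup\mu}$ with nonzero scalars $c_{\lambda,\mu}$, where $\lambda\cup\mu$ is the union of the parts.
\end{corollary}

\begin{proof}
If the threshold of $1_1\otimes-$ is infinite, this functor kills some $x_n$. If the threshold $N$ is finite, then by Proposition~\ref{P:finite} it has rank at most one on the plane $\EL(n+2,n)$, for every $n\geqslant\max(N,2)$. A product of the stated form would send distinct basis elements $\rho_\mu$ to nonzero multiples of distinct basis elements $\rho_{(1)\cup\mu}$, so that $1_1\otimes-$ would be faithful.
\end{proof}

\end{document}
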